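\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts,fullpage}

\newcommand{\Gin}{\mathrm{Gin}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\PP}{\mathbb P}
\newcommand{\mm}{\mathfrak m}
\newcommand{\pp}{\mathfrak p}
\newcommand{\II}{\mathcal I}
\newcommand{\EE}{\mathcal E}
\newcommand{\MM}{\mathcal M}
\newcommand{\QQ}{\mathcal Q}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}
\newtheorem{exmp}[thm]{Example}

\numberwithin{equation}{section}

\begin{document}

\title[Socle Elements and Mezzetti's Lifting Conjecture]{Socle Elements And Codimension Two Varieties Not Satisfying Mezzetti's Lifting Conjecture}
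\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X\subset\PP^N$ be an integral variety of codimension $2$ in characteristic $0$. Suppose that a general hyperplane section of $X$ lies on a hypersurface of degree $s$, while $X$ does not. As an extension of Laudal's generalized trisecant lemma, Mezzetti conjectured that
$$
\deg X\le s^2-(N-3)s+\binom{N-2}{2}+1.
$$
We prove that this is false for every $N\ge 63$ and every $s\ge N+38$. In particular, there is a counterexample of degree $5973$ in $\PP^{63}$ with $s=101$.

Moreover, we show that the coefficient $N-3$ has the wrong order of growth: for $N\ge 8$ and all large $s$, there is such a variety of degree greater than $s^2-72(\log_2N)^3s$. In the other direction, we use generic initial modules to prove a bound valid for all $N\ge4$ and all $s$, in which $N-3$ is replaced by $\lceil\frac12\log_2\log_2N\rceil-2$. Thus the optimal coefficient tends to infinity with $N$, but more slowly than any positive power of $N$.
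\end{abstract}

\subjclass[2020]{Primary: 14M07; Secondary: 13D02, 13D40, 13P10}
\keywords{Lifting problem, Laudal's lemma, general hyperplane section, socle, generic initial ideal, Hilbert function.}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $0$, and let $R$ be the homogeneous coordinate ring of $\PP^N=\PP^N_k$, $N\ge3$, with maximal homogeneous ideal $\mm$. For a closed subscheme $X\subset\PP^N$ we write $I_X$ for its saturated ideal and $\II_X$ for its ideal sheaf. The graded module
$$
M(X):=\bigoplus_{t\in\mathbb Z}H^1(\II_X(t))
$$
is the {\em first deficiency module} of $X$. A {\em socle element} of a graded $R$-module is a nonzero element annihilated by $\mm$.

Suppose that $X$ is integral of codimension $2$, and let $Y=X\cap H$ be a general hyperplane section, considered as a subscheme of $H$. We call $s$ a {\em non-lifting degree} of $X$ if
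$$
(I_X)_s=0\qquad\text{and}\qquad (I_Y)_s\ne0.
$$
The {\em lifting problem} asks for the largest degree $D(N,s)$ of an integral variety of codimension $2$ in $\PP^N$ having $s$ as a non-lifting degree.

In \cite{La}, Laudal proved his generalized trisecant lemma, $D(3,s)\le s^2+s$, and in \cite{GP}, Gruson and Peskine obtained the sharp bound $s^2+1$. Strano \cite{St} related the problem to the syzygies of the plane section. Huneke and Ulrich \cite{HU} extended his method by their Socle Lemma, and Green \cite{G} treated it by generic initial ideals. For surfaces in $\PP^4$, Mezzetti and Raspanti \cite{MR} found the bound $s^2-s+2$. In \cite{Me}, Mezzetti proved the bound $s^2-2s+4$ for threefolds in $\PP^5$ and proposed the following statement in every dimension.

\begin{conj}[Mezzetti]\label{C:Mez}
Let $X\subset\PP^N$ be integral of codimension $2$, and let $s$ be the least degree of a hypersurface of $H$ containing $Y$. If $X$ lies on no hypersurface of degree $s$, then
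\begin{equation}\label{EQ:Mez}
\deg X\le B(N,s):=s^2-(N-3)s+\binom{N-2}{2}+1.
\end{equation}
\end{conj}

The value $B(N,s)$ is attained by arithmetically Buchsbaum varieties of the kind studied by Chang \cite{Ch} (see Example~\ref{EX:Chang}). The problem in higher dimension has been studied further in \cite{CC}, \cite{Va} and \cite{Ro}. As far as we know, Conjecture~\ref{C:Mez} has been established only for small $N$ or under additional hypotheses on $X$ and its sections, and no counterexample has been given.

Our approach has points in common with the method of Ahn and Shin \cite{AS}, which was developed for a different purpose. To show that certain O-sequences are not level, they studied the kernel $(0:L)$ of multiplication by a general linear form. They counted it by the generators of the generic initial ideal which are divisible by the last variable (\cite[Lemma 3.8]{AS}), and they compared it with the socle, which in degree $d$ depends only on the relations of degree at most $d+1$ (\cite[Lemmas 3.2 and 3.13]{AS}). We shall work with $M(X)$, where $(0:L)$ measures the forms which do not lift. The same count proves a lemma used in our upper bound for $D(N,s)$. For lower bounds, we construct a socle element of degree $d$ from relations which have no syzygy of degree at most $d+1$.

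The main topic of this paper is the following question, to which Conjecture~\ref{C:Mez} would give the answer $N-3$.

\begin{ques}\label{Q:main}
For large $s$, how does $(s^2-D(N,s))/s$ depend on $N$?
\end{ques}

In Section~\ref{S:prelim}, we collect the known results that we need. In Section~\ref{S:upper}, we prove that
$$
D(N,s)\le s^2-(\nu_N-2)s+\binom{\nu_N-1}{2},\qquad\text{where}\quad \nu_N=\Big\lceil\tfrac12\log_2\log_2N\Big\rceil,
$$
for every $N\ge4$ (see Theorem~\ref{T:upper}). In Section~\ref{S:counter}, we show that Conjecture~\ref{C:Mez} is {\bfseries false} for every $N\ge63$ (see Theorem~\ref{T:counter}). Finally, in Section~\ref{S:log}, we prove that
$$
D(N,s)>s^2-72(\log_2N)^3s
$$
for $N\ge8$ and all large $s$ (see Theorem~\ref{T:log}). Hence the quantity in Question~\ref{Q:main} is unbounded in $N$ and at most polylogarithmic (see Corollary~\ref{C:growth}). We do not determine its exact order.

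None of the proofs or examples depends on a machine computation.

\section{Some Preliminary Facts}\label{S:prelim}

We begin with generic initial ideals, in the form which applies to modules. A monomial ideal $J$ is {\em strongly stable} if $Tx_j\in J$ implies $Tx_i\in J$ for every monomial $T$ and every $i<j$. Let $F$ be a graded free module over $k[x_1,\dots,x_n]$ with a finite homogeneous basis $\{\epsilon_i\}$. We order the monomials $T\epsilon_i$ by degree, then reverse lexicographically in $T$, and then by $i$.

\begin{thm}[\cite{Ga}, \cite{BS}; see also {\cite[Chapter 15]{E}}, \cite{G}]\label{T:gin}
Let $M=F/K$ be a graded module, and let $x_1,\dots,x_n$ be general coordinates.
\begin{itemize}
\item[(a)] The initial module of $K$ is $\Gin(K)=\bigoplus_iJ_i\epsilon_i$, where each $J_i$ is strongly stable.
\item[(b)] In degree $t$, the dimension of the kernel of $x_j$ on $M/(x_{j+1},\dots,x_n)M$ is the number of monomials $T\epsilon_i$ of degree $t$ such that
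$$
T\in k[x_1,\dots,x_j],\qquad T\notin J_i,\qquad Tx_j\in J_i.
$$
\end{itemize}
\end{thm}

The next lemma translates the lifting problem into a statement about $(0:L)$.

\begin{lem}\label{L:lift}
Let $X\subset\PP^N$ be integral of positive dimension, and let $Y$ be its section by a general hyperplane $L=0$. Then $M(X)$ has finite length, $M(X)/LM(X)$ is a submodule of $M(Y)$, and for every $t$ there is an exact sequence
$$
0\to (I_X)_{t-1}\to (I_X)_t\to (I_Y)_t\to (0:_{M(X)}L)_{t-1}\to0.
$$
\end{lem}

\begin{proof}
We have $M(X)_t=0$ for $t\gg0$ by Serre vanishing, and for $t<0$ since then $H^0(\mathcal O_X(t))=0$. The rest is the cohomology sequence of $0\to\II_X(t-1)\to\II_X(t)\to\II_{Y}(t)\to0$.
\end{proof}

Now let $C\subset\PP^3$ be an integral curve and $Z\subset\PP^2$ its general plane section. Let $\sigma$ be the least degree of a nonzero form in $I_Z$, and let $(h_0,h_1,\dots)$ be the first difference of the Hilbert function of $Z$. Thus $\deg C=\sum_th_t$.

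\begin{thm}[\cite{Ha}, \cite{MaR}]\label{T:decr}
We have $h_t=t+1$ for $0\le t<\sigma$, and $h_{t}\ge h_{t+1}$ for $t\ge\sigma-1$. If $h_{\tau-1}>h_\tau$ for some $\tau$, then $h_{t+1}\le\max\{h_t-1,0\}$ for every $t\ge\tau$.
\end{thm}

\begin{thm}[Strano, \cite{St}; see also \cite{HU}]\label{T:Strano}
If the minimal generators of $I_Z$ have no nonzero syzygy of degree $\le t+2$, then $(I_C)_t\to(I_Z)_t$ is surjective.
\end{thm}

\section{Generic Initial Modules And An Upper Bound For The Degree}\label{S:upper}

In this section, we show that a failure of lifting in $\PP^N$ forces a failure in every lower dimension, and we measure the total effect on the plane section. The first lemma also follows from the Socle Lemma of \cite{HU}. We prove it by the count used in \cite{AS}.

\begin{lem}\label{L:descend}
Let $M$ be a finitely generated graded module over $k[x_1,\dots,x_n]$, $n\ge2$, and let $L,L'$ be general linear forms. If $(0:_ML)_t\ne0$, then $(0:_{M/LM}L')$ is nonzero in some degree $\le t$.
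\end{lem}

\begin{proof}
We may take $L=x_n$ and $L'=x_{n-1}$ in Theorem~\ref{T:gin}. There is a monomial $T\epsilon_i$ of degree $t$ with $T\notin J_i$ and $Tx_n\in J_i$. Write $T=T'x_n^a$, where $x_n\nmid T'$. Then $T'\notin J_i$, while $T'x_{n-1}^{a+1}\in J_i$ since $J_i$ is strongly stable. Hence, for some $0\le c\le a$,
$$
T'x_{n-1}^c\notin J_i\qquad\text{and}\qquad T'x_{n-1}^{c+1}\in J_i.
$$
The result follows from Theorem~\ref{T:gin} (b) with $j=n-1$.
\end{proof}

For the rest of this section, $X\subset\PP^N$ is integral of codimension $2$ with a non-lifting degree $s$. Choose a general flag $\PP^2\subset\PP^3\subset\cdots\subset\PP^N$ and put
$$
X_r=X\cap\PP^r\subset\PP^r,\qquad \alpha(r,t)=\dim_k(I_{X_r})_t\qquad(2\le r\le N).
$$
By Bertini's theorem, $X_r$ is integral for $r\ge3$. We use the notation $\sigma$ and $h_t$ of Section~\ref{S:prelim} for $Z=X_2$. By Lemma~\ref{L:lift},
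\begin{equation}\label{EQ:alpha}
\alpha(r,t)\le\alpha(r,t-1)+\alpha(r-1,t)\qquad(r\ge3).
\end{equation}
In particular, by induction on $t$, the equality $\alpha(r-1,t)=0$ implies $\alpha(r,t)=0$. Hence $\alpha(r,s)>0$ for all $r<N$, and $\sigma\le s$.

\begin{prop}\label{P:strict}
Let $t\le s$ and $2\le r<N$. If $\alpha(r,t-1)=0$ and $\alpha(r,t)>0$, then
$$
\alpha(r+1,t)<\alpha(r,t).
$$
\end{prop}

\begin{proof}
Since $\alpha(r+1,t-1)=0$, the map $I_{X_{r+1}}\to I_{X_r}$ is injective in degree $t$. If the assertion fails, this map is surjective in all degrees $\le t$.

Let $j\ge4$, and suppose that $I_{X_j}\to I_{X_{j-1}}$ is not surjective in some degree $\le t$. By Lemmas~\ref{L:lift} and~\ref{L:descend}, a general linear form has a nonzero kernel in some degree $\le t-1$ on
$$
M(X_j)/LM(X_j)\subseteq M(X_{j-1}).
$$
Thus $I_{X_{j-1}}\to I_{X_{j-2}}$ also fails to be surjective in some degree $\le t$.

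It follows that $I_{X_j}\to I_{X_{j-1}}$ is surjective in all degrees $\le t$ for every $j\ge r+1$. Then $\alpha(N,t)\ge\alpha(r,t)>0$, which contradicts $(I_X)_s=0$.
\end{proof}

\begin{prop}\label{P:dim}
Let $\nu=s+1-h_s$. Then $\nu\ge1$ and
$$
N\le 2+(3\nu)^{2^{\nu-1}}.
$$
\end{prop}

\begin{proof}
Note that $\alpha(2,t)-\alpha(2,t-1)=t+1-h_t$ for $t\ge0$. By Theorem~\ref{T:decr}, this function vanishes at $t=\sigma-1$ and is strictly increasing from there on. Hence
\begin{equation}\label{EQ:nu}
0\le s-\sigma\le\nu-1\qquad\text{and}\qquad \alpha(2,t)\le\nu+\alpha(2,t-1)\quad\text{for }t\le s.
\end{equation}
For $t\le s$, define
$$
r(t)=\min\{r\ge2\mid\alpha(r,t)=0\},\qquad U(t)=\sum_{r=2}^N\alpha(r,t),\qquad a(t)=\nu+U(t-1).
$$
The sum $U(t)$ has exactly $r(t)-2$ nonzero terms. Moreover, $r(s)=N$ and $a(\sigma)=\nu$.

Let $\sigma\le t\le s$. By equations~\eqref{EQ:alpha} and~\eqref{EQ:nu}, we have $\alpha(r,t)\le a(t)$ for every $r$. By Proposition~\ref{P:strict}, the numbers $\alpha(r,t)$ with $r\ge r(t-1)$ decrease strictly until they reach $0$. Therefore
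$$
r(t)-2\le r(t-1)-2+a(t)\le U(t-1)+a(t)\le2a(t),
$$
and so $U(t)\le2a(t)^2$. For $t<s$ this gives $a(t+1)\le\nu+2a(t)^2\le3a(t)^2$, that is,
$$
3a(t+1)\le(3a(t))^2.
$$
Thus $N-2\le2a(s)\le(3\nu)^{2^{s-\sigma}}$, and we conclude by equation~\eqref{EQ:nu}.
\end{proof}

\begin{thm}\label{T:upper}
Let $N\ge4$ and $\nu_N=\lceil\frac12\log_2\log_2N\rceil$. If $X\subset\PP^N$ is integral of codimension $2$ with a non-lifting degree $s$, then
$$
\deg X\le s^2-(\nu_N-2)s+\binom{\nu_N-1}{2}.
$$
\end{thm}

\begin{proof}
We first show that $h_{\tau-1}>h_\tau$ for some $\tau\le s$. If $\alpha(2,\sigma)\ge2$, then $h_\sigma\le\sigma-1$, and we take $\tau=\sigma$. Suppose that $\alpha(2,\sigma)=1$. Then $\alpha(3,\sigma)=0$ by Proposition~\ref{P:strict}, and so $\sigma<s$ since $\alpha(3,s)>0$. By Theorem~\ref{T:Strano}, the generators of $I_Z$ have a syzygy of degree $\le\sigma+2$. Hence $I_Z$ has a minimal generator of degree $\sigma+1$, so that $h_{\sigma+1}<\sigma=h_\sigma$, and we take $\tau=\sigma+1$.

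Now let $\nu=s+1-h_s$. By Theorem~\ref{T:decr},
$$
\deg X=\sum_{t<s}h_t+\sum_{t\ge s}h_t\le\binom{s+1}{2}+\binom{s+2-\nu}{2}.
$$
Since $3\nu\le2^{2^\nu}$, Proposition~\ref{P:dim} gives $N\le2+2^{2^{2\nu-1}}\le2^{2^{2\nu}}$. Thus $\nu_N\le\nu\le s+1$, and
$$
\deg X\le\binom{s+1}{2}+\binom{s+2-\nu_N}{2}=s^2-(\nu_N-2)s+\binom{\nu_N-1}{2}. \qedhere
$$
\end{proof}

\section{Socle Elements And Varieties Exceeding Mezzetti's Bound}\label{S:counter}

In this section, we disprove Conjecture~\ref{C:Mez}.

\begin{thm}\label{T:counter}
For every $N\ge63$ and every $s\ge N-2$, there is an integral variety $X\subset\PP^N$ of codimension $2$ having $s$ as a non-lifting degree, with
$$
\deg X=B(N,s)+(s-N-37).
$$
If $s\ge N+38$, then $X$ does {\bfseries not} satisfy Conjecture~\ref{C:Mez}.
\end{thm}

The proof has two parts. We first explain how a socle element which occurs sufficiently early gives a variety, and then we write down such an element.

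\begin{defn}\label{D:adm}
Let $e\ge1$, and let
$$
\varphi:F_1=\bigoplus_jR(b_j)\longrightarrow F_0=\bigoplus_iR(a_i)
$$
be a degree-preserving map of finitely generated free modules with $\rho:=\rank F_1-\rank F_0\ge2$. We say that $\varphi$ is {\em $e$-admissible} if the following hold.
\begin{itemize}
\item[(A1)] $\varphi$ is injective in degrees $\le0$.
\item[(A2)] $\coker\varphi$ has a socle element of degree $-1$.
\item[(A3)] At every point $P$ outside a closed subset of codimension $\ge3$ in $\PP^N$, the matrix $\varphi(P)$ is surjective, and its kernel is spanned by the values at $P$ of the elements of $(\ker\varphi)_e$.
\end{itemize}
In this case we put
$$
\gamma=\sum_jb_j-\sum_ia_i+(\rho-2)e,\qquad
\delta=\frac12\Big(\gamma^2+\sum_ia_i^2-\sum_jb_j^2+(\rho-2)e^2\Big).
$$
\end{defn}

The next proposition uses the classical construction of Bourbaki sequences (compare \cite{Br} and \cite{Ch}). We give the details, since the sheaf involved need not be locally free.

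\begin{prop}\label{P:variety}
Let $N\ge3$ and let $\varphi$ be $e$-admissible. For every $s>\gamma+e$, there is an integral variety $X\subset\PP^N$ of codimension $2$ having $s$ as a non-lifting degree, with
$$
\deg X=s^2-\gamma s+\delta.
$$
\end{prop}

\begin{proof}
Let $K=\ker\varphi$, $Q=\coker\varphi$, and $t=s-\gamma>e$. On the open set given by (A3), the sheaf $\widetilde K(e)$ is a vector bundle of rank $\rho$ generated by $K_e$. Hence $\rho-2$ general elements of $K_e$ are pointwise independent on an open subset $U$ whose complement in $\PP^N$ has codimension $\ge3$. Let $\EE$ be the corresponding rank $2$ quotient bundle of $\widetilde K|_U$.

\medskip

\noindent{\em Claim.} The zero scheme in $U$ of the section of $\EE(t)$ defined by a general $v\in K_t$ is either empty, or smooth and irreducible of codimension $2$.

\medskip

\noindent{\em Proof of Claim.} Since $K_t$ generates $\EE(t)$ and the characteristic is $0$, the zero scheme is smooth of pure codimension $2$ if it is not empty. Since $K_t\supseteq R_{t-e}K_e$ and $t>e$, the space $K_t$ maps onto the direct sum of the fibers at any two distinct points of $U$. Thus
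$$
\{(P,P',v)\in U\times U\times K_t\mid P\ne P',\ v(P)=0,\ v(P')=0\}
$$
is a vector bundle over an irreducible variety. Let $V$ be the zero scheme of the generic section, over the function field of $K_t$, and assume that it is not empty. We have just seen that the complement of the diagonal in $V\times V$ is irreducible. It is dense, since $V$ has pure dimension $N-2\ge1$. Hence $V\times V$ is irreducible, and so $V$ is geometrically irreducible. This proves the claim.

\medskip

The $\rho-1$ chosen elements give an exact sequence
\begin{equation}\label{EQ:Bourbaki}
0\to G=R(-e)^{\rho-2}\oplus R(-t)\to K\to C\to0.
\end{equation}
On $U$, the Koszul complex of $v$ identifies $\widetilde C$, up to a line bundle, with the ideal sheaf of the zero scheme of $v$. Every homogeneous prime of height $\le2$ is a point of $U$. If $\pp$ is a homogeneous prime of height $\ge3$, then $\depth K_\pp\ge2$ since $K$ is a second syzygy, and so
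$$
\depth C_\pp\ge\min\{\depth G_\pp-1,\ \depth K_\pp\}\ge2.
$$
It follows that $C$ is torsion-free of rank $1$. Therefore $C\cong I(s')$ for an integer $s'$ and a homogeneous ideal $I$ contained in no prime of height $1$. The same inequality shows that $R/I$ has no associated prime of height $\ge3$. Moreover, since $\dim R\ge4$,
\begin{equation}\label{EQ:local}
H^2_\mm(I(s'))\cong H^2_\mm(K)\cong H^0_\mm(Q),
\end{equation}
which is nonzero by (A2). Hence $I\ne R$. By the claim, $I=I_X$ is the ideal of an integral variety $X$ of codimension $2$.

We now compare the numerators of the Hilbert series, written over the common denominator $(1-z)^{N+1}$, and substitute $z=\exp(-h)$. The module $Q$ has codimension $\ge3$, so it contributes $O(h^3)$. Equation~\eqref{EQ:Bourbaki} gives
$$
\exp(s'h)\big(1-(\deg X)h^2\big)\equiv\sum_j\exp(b_jh)-\sum_i\exp(a_ih)-(\rho-2)\exp(-eh)-\exp(-th)
$$
modulo $h^3$. The coefficients of $h$ give $s'=\gamma+t=s$, and those of $h^2$ give
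$$
s^2-2\deg X=\sum_jb_j^2-\sum_ia_i^2-(\rho-2)e^2-(s-\gamma)^2.
$$
This is the stated formula for $\deg X$.

Finally, $K_0=0$ by (A1), and so $(I_X)_s=C_0=0$. By (A2) and equation~\eqref{EQ:local}, the module $M(X)=H^2_\mm(I_X)$ has a socle element of degree $s-1$. This element belongs to $(0:L)$ for every linear form $L$. Hence $(I_Y)_s\ne0$ by Lemma~\ref{L:lift}.
\end{proof}

\begin{exmp}\label{EX:Chang}
The row of variables $R^{N+1}\to R(1)$ is $1$-admissible, with $\gamma=N-3$ and $\delta=\binom{N-2}{2}+1$. We recover the known arithmetically Buchsbaum varieties of degree $B(N,s)$.
\end{exmp}

In Example~\ref{EX:Chang}, each variable needs its own relation in order to annihilate the socle element, and each relation adds $1$ to $\gamma$. We shall use relations which add $3$ to $\gamma$ but account for $4$ variables. The idea of taking new variables as the coefficients of a form, and extracting them by multiplication into the socle of an Artinian algebra, comes from McCullough's ideals of large projective dimension \cite{Mc}. The additional requirement here is (A1), which we meet by substituting squares for the variables of the Artinian algebra.

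Let $N\ge63$, and write
$$
R=k[x_1,\dots,x_{N-59},\ z_{ja}\mid 1\le j\le15,\ 1\le a\le4].
$$
Put $y_a=x_a^2$ for $1\le a\le4$, and $W=y_1^2$. Let $g_1,\dots,g_9$ be the quartics
$$
y_ay_b\quad(1\le a<b\le4),\qquad y_a^2-y_1^2\quad(2\le a\le4),
$$
and let
$$
f_j=z_{j1}y_1+z_{j2}y_2+z_{j3}y_3+z_{j4}y_4\qquad(1\le j\le15).
$$
The forms $g_1,\dots,g_9,W$ are a basis of the quadrics in $y_1,\dots,y_4$. The forms $f_j$, $g_l$ and $x_iW$, of degrees $3$, $4$ and $5$, define a map
\begin{equation}\label{EQ:phi}
\varphi:R(2)^{15}\oplus R(1)^9\oplus R^{N-59}\longrightarrow R(5).
\end{equation}
It is bihomogeneous with respect to the degrees in $x$ and in $z$.

\begin{lem}\label{L:A1}
The forms $f_j$, $g_l$, $x_iW$ have no nonzero syzygy of degree $\le5$.
\end{lem}

\begin{proof}
After multiplying by a power of a variable, it suffices to consider a bihomogeneous relation
$$
\sum_jp_jf_j+\sum_lq_lg_l+\sum_ic_ix_iW=0
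$$
of degree $5$. There are three cases, according to its bidegree in $(x,z)$.

\medskip

\noindent{\em Case 1.} The bidegree is $(5,0)$. Then $p_j=0$ and $q_l=\sum_iq_{li}x_i$ with $q_{li}\in k$. Separating monomials by the parities of their exponents, we obtain $\sum_lq_{li}g_l+c_iW=0$ for each $i$. Hence all $q_{li}$ and $c_i$ vanish.

\medskip

\noindent{\em Case 2.} The bidegree is $(4,1)$. Then $c_i=0$, and $p_j$ is a quadric in $x$. The coefficient of $z_{ja}$ shows that $p_jy_a\in\langle g_1,\dots,g_9\rangle$ for every $a$. In particular, $p_j=\sum_{b=1}^4\lambda_by_b$ with $\lambda_b\in k$. Since $p_jy_a\equiv\lambda_aW$ modulo $\langle g_1,\dots,g_9\rangle$, we get $p_j=0$. The $q_l$ are linear forms in $z$, and they vanish because the $g_l$ are linearly independent.

\medskip

\noindent{\em Case 3.} The bidegree is $(3,2)$ or $(2,3)$. Then the relation is $\sum_jp_jf_j=0$, where $p_j$ has bidegree $(1,1)$ or $(0,2)$. The monomials $x_iy_a$ are distinct for distinct pairs $(i,a)$. Thus a nonzero relation gives a nonzero vector of linear or quadratic forms in $z$ in the kernel of the generic $4\times15$ matrix with entries $z_{ja}$. By the Buchsbaum--Rim complex (\cite[Theorem A2.10]{E}), this kernel is generated by vectors of $4\times4$ minors. Hence there is no such relation.
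\end{proof}

\begin{lem}\label{L:adm}
The map $\varphi$ in equation~\eqref{EQ:phi} is $1$-admissible.
\end{lem}

\begin{proof}
Condition (A1) is Lemma~\ref{L:A1}. Let $I$ be the ideal generated by the entries of $\varphi$, and let $J=(g_1,\dots,g_9)$. In bidegree $(4,0)$ the ideal $I$ is spanned by the $g_l$, so $W\notin I$. On the other hand, $x_iW\in I$ for every $i$, and
\begin{equation}\label{EQ:socle}
y_af_j\equiv z_{ja}W\pmod J.
\end{equation}
Thus $W$ is a socle element of $R/I$ of degree $4$, which is (A2).

For (A3), regard the $y_a$ for a moment as variables of degree $1$. The algebra $k[y_1,\dots,y_4]/(g_1,\dots,g_9)$ is Gorenstein with $h$-vector $(1,4,1)$. Its minimal free resolution is self-dual with last shift $6$. The shifts in the middle module are at least $3$ and are symmetric about $3$, so they all equal $3$. Since $R$ is free over $k[y_1,\dots,y_4]$, the syzygies of $g_1,\dots,g_9$ over $R$ are generated in degree $6$.

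Let $P$ be a point with $x_a(P)\ne0$ for some $a\le4$. The excluded points form a linear space of codimension $4$. The $g_l$ do not all vanish at $P$, so $\varphi(P)$ is surjective, and the values at $P$ of their syzygies of degree $6$ span a space of dimension $8$. We also have the following relations of degree $6$:
$$
x_a\cdot(x_aW)\in J,\qquad x_a\cdot(x_iW)=x_i\cdot(x_aW)\quad(i\ne a),\qquad x_a^3\cdot f_j-z_{ja}\cdot(x_aW)\in J.
$$
The first holds because $J$ contains every cubic in $y_1,\dots,y_4$, and the last follows from equation~\eqref{EQ:socle}. Taken in this order, each relation involves one new generator, with a coefficient which is nonzero at $P$. Altogether we obtain $\rank F_1-1$ independent vectors in $\ker\varphi(P)$, and (A3) follows.
\end{proof}

We can now prove Theorem~\ref{T:counter}.

\begin{proof}[Proof of Theorem~\ref{T:counter}]
For the map in equation~\eqref{EQ:phi}, we have $\rho=N-36$ and $e=1$. Hence
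$$
\begin{array}{rcl}
\gamma&=&(30+9)-5+(N-38)\ =\ N-4,\\[1ex]
2\delta&=&(N-4)^2+25-(60+9)+(N-38)\ =\ N^2-7N-66.
\end{array}
$$
By Lemma~\ref{L:adm} and Proposition~\ref{P:variety}, for each $s\ge N-2$ there is an integral variety $X$ of codimension $2$ with non-lifting degree $s$ and
$$
\deg X=s^2-(N-4)s+\frac{N^2-7N-66}{2}=B(N,s)+(s-N-37).
$$
Let $s_0\le s$ be the least degree of a hypersurface containing $Y$. Then $(I_X)_{s_0}=0$, and
$$
B(N,s)-B(N,s_0)=(s-s_0)(s+s_0-N+3)\ge0.
$$
Thus $\deg X>B(N,s_0)$ when $s\ge N+38$, contrary to Conjecture~\ref{C:Mez}.
\end{proof}

\begin{exmp}
For $N=63$ we have
$$
\deg X=s^2-59s+1731\qquad\text{and}\qquad B(63,s)=s^2-60s+1831.
$$
For $s=101$ these numbers are $5973$ and $5972$.
\end{exmp}

\begin{rem}\label{R:CM}
The varieties in Theorem~\ref{T:counter} are not locally Cohen--Macaulay. Indeed, $\pp=(x_1,\dots,x_4)$ is a minimal prime of $\coker\varphi$. Hence $\depth K_\pp=2$, and equation~\eqref{EQ:Bourbaki} shows that $(R/I_X)_\pp$ has depth $1$ and dimension $2$.
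\end{rem}

\section{Varieties Whose Degree Is Close To $s^2$}\label{S:log}

In this section, we show that Conjecture~\ref{C:Mez} cannot be repaired by replacing $N-3$ with any positive power of $N$.

\begin{thm}\label{T:log}
For every $N\ge8$ there are integers $\gamma<72(\log_2N)^3$ and $\delta$ with the following property. For all large $s$, there is an integral variety $X\subset\PP^N$ of codimension $2$ having $s$ as a non-lifting degree, with
$$
\deg X=s^2-\gamma s+\delta.
$$
\end{thm}

We shall use forms with exponentially many variables as coefficients, and extract these variables by a small number of monomial relations. In a cyclic module, such relations would have syzygies of low degree. To avoid this, we attach to the relations vectors in general position in a space of dimension $b$. A monomial then gives no syzygy if at most $b$ relations divide it, and it annihilates the module if at least $b$ relations divide it.

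Let $m=\lfloor\log_2N\rfloor\ge3$. In $k[x_1,\dots,x_{2m}]$, put
$$
u_j=x_{2j-1}^2,\qquad v_j=x_{2j}^2,\qquad w_j=u_jv_j,\qquad W=w_1\cdots w_m.
$$
Thus $\deg W=4m$. Let $\Theta_j=\{u_j,u_j^2,v_j,v_j^2\}$, and let $\MM$ be the set of monomials of the following three types:
$$
\begin{array}{cll}
\text{(i)}&\xi\xi',&\xi\in\Theta_j,\ \xi'\in\Theta_l,\ 1\le j<l\le m,\\[.5ex]
\text{(ii)}&w_1\cdots w_{j-1}u_j^2\ \text{ and }\ w_1\cdots w_{j-1}v_j^2,\quad&1\le j\le m,\\[.5ex]
\text{(iii)}&x_iW,&1\le i\le2m.
\end{array}
$$
Then $|\MM|=8m(m-1)+4m$. Put
$$
b=2m(m-1)+1.
$$
For a monomial $\mu$ in $x_1,\dots,x_{2m}$, let $c(\mu)$ be the number of elements of $\MM$ dividing $\mu$. We call $\mu$ {\em even} if all its exponents are even. In that case we write $\mu=\mu_1\cdots\mu_m$, where $\mu_j$ is a monomial in $u_j$ and $v_j$.

\begin{lem}\label{L:count}
Let $\mu$ be a monomial of degree $\le4m+1$.
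\begin{itemize}
\item[(a)] We have $c(W)=b-1$ and $c(x_iW)=b$. If $\mu\ne W$ is even and $\mu_j\in\{u_j^2,w_j,v_j^2\}$ for every $j$, then $c(\mu)=b$.
\item[(b)] In all cases, $c(\mu)\le b$.
\item[(c)] If $\deg\mu<4m$, or if $\deg\mu=4m$ and $\mu$ is not even, then $c(\mu)\le b-(m+1)$.
\item[(d)] If $\mu$ is even and $\mu_j\notin\{u_j^2,v_j^2\}$ for every $j$, then $c(\mu)\le b-1$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Each of $u_j^2,w_j,v_j^2$ is divisible by exactly two elements of $\Theta_j$. Hence each monomial in question has $4\binom m2=b-1$ divisors of type (i). The monomial $W$ has no other divisor in $\MM$, and $x_iW$ has one, of type (iii). In the remaining case there is exactly one other divisor. It is of type (ii), and it corresponds to the first $j$ with $\mu_j\ne w_j$.

\medskip

(b), (c), (d) By (a), we may assume that $\mu$ is not of the form $x_iW$. Then $\mu$ has no divisor of type (iii), and we may replace $\mu$ by its largest even divisor. Let $d_j=2+\varepsilon_j$ be the degree of $\mu_j$ as a monomial in $u_j,v_j$, and put
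$$
\eta=2m-\sum_jd_j,\qquad p=\sum_j\max\{\varepsilon_j,0\}.
$$
Then $0\le\eta\le2m$, and $\eta\ge1$ in the situation of (c). Since $\sum_j\varepsilon_j^2\ge\sum_j|\varepsilon_j|=2p+\eta$, the number of divisors of type (i) is at most
\begin{equation}\label{EQ:typei}
\sum_{j<l}d_jd_l=\frac12\Big((2m-\eta)^2-4m+4\eta-\sum_j\varepsilon_j^2\Big)\le b-1-p-\frac{\eta(4m-3-\eta)}{2}.
\end{equation}

Now consider the divisors of type (ii) with a given index $j$. Their number is at most $\max\{\varepsilon_j,0\}$, unless $\mu_j\in\{u_j^2,v_j^2\}$. In that case there is at most one, and there is none of larger index since $w_j\nmid\mu$. Hence $\mu$ has at most $p+1$ divisors of type (ii), and at most $p$ in the situation of (d).

Together with equation~\eqref{EQ:typei}, this proves (b) and (d). For $1\le\eta\le2m$, the concave function $\eta(4m-3-\eta)/2$ is at least
$$
\min\{2m-2,\ m(2m-3)\}\ge m+1,
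$$
which proves (c).
\end{proof}

Since $0\le N+1-2m<2^{m+1}$, there is a subset $\Sigma\subseteq\{0,1,\dots,m\}$ with
$$
N+1=2m+\sum_{i\in\Sigma}2^i.
$$
Let $\QQ_i$ be the set of the $2^i$ monomials $\xi_1\cdots\xi_i$ with $\xi_j\in\{u_j,v_j\}$, where $\QQ_0=\{1\}$. We name the $N+1$ variables of $R$ as $x_1,\dots,x_{2m}$ and $z_q$, where $q\in\QQ_i$ and $i\in\Sigma$. Put
$$
f_i=w_{i+1}\cdots w_m\sum_{q\in\QQ_i}z_q\,q\qquad(i\in\Sigma),
$$
a form of degree $4m+1-2i$. Choose vectors $\mathbf e_g$ $(g\in\MM)$ and $\mathbf e'_i$ $(i\in\Sigma)$ in $k^b$ such that any $b$ of them are linearly independent, for instance the columns of a Vandermonde matrix. Let
\begin{equation}\label{EQ:psi}
\psi:F_1\longrightarrow F_0=R(4m+1)^b
\end{equation}
be the map whose columns are $g\,\mathbf e_g$ $(g\in\MM)$ and $f_i\,\mathbf e'_i$ $(i\in\Sigma)$.

\begin{lem}\label{L:psi}
The map $\psi$ is $8m$-admissible.
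\end{lem}

\begin{proof}
(A1) Consider a relation
\begin{equation}\label{EQ:rel}
\sum_{g\in\MM}r_g\,g\,\mathbf e_g+\sum_{i\in\Sigma}p_if_i\,\mathbf e'_i=0,
\end{equation}
whose terms have degree $d$ in $x$ and degree $d'$ in $z$, with $d+d'\le4m+1$. For a monomial $\mu$ in $x$, the coefficient of $\mu$ in equation~\eqref{EQ:rel} is a relation over $k[z]$ among the $\mathbf e'_i$ and the $c(\mu)$ vectors $\mathbf e_g$ with $g\mid\mu$. If all $p_i$ vanish, then all $r_g$ vanish by Lemma~\ref{L:count} (b). So it suffices to show that $p_i=0$. This is clear if $d'=0$, and two cases remain.

\medskip

\noindent{\em Case 1.} $d<4m$. By Lemma~\ref{L:count} (c), we have $c(\mu)+|\Sigma|\le b$ for every $\mu$ of degree $d$. Hence the vectors involved are independent, and the coefficient of $\mu$ in $p_if_i$ is zero. Thus $p_if_i=0$, and so $p_i=0$.

\medskip

\noindent{\em Case 2.} $d=4m$ and $d'=1$. Then $p_i$ is a form of degree $2i$ in $x$. Suppose that a monomial $\pi$ occurs in $p_i$. We choose $q=\xi_1\cdots\xi_i\in\QQ_i$ such that
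$$
\mu=\pi\,q\,w_{i+1}\cdots w_m\qquad\text{satisfies}\qquad c(\mu)\le b-1.
$$
If $\pi$ is not even, any $q$ will do, by Lemma~\ref{L:count} (c). If $\pi$ is even, take $\xi_j=v_j$ when $\pi_j=u_j$, and $\xi_j=u_j$ otherwise. Then no $\mu_j$ equals $u_j^2$ or $v_j^2$, and Lemma~\ref{L:count} (d) applies. The coefficient of $z_q\mu$ in equation~\eqref{EQ:rel} now expresses $\mathbf e'_i$ as a linear combination of at most $b-1$ of the vectors $\mathbf e_g$. This contradicts the choice of the vectors.

\medskip

(A2) Let $Q=\coker\psi$. The part of $Q$ of degree $0$ in $z$ is graded by the monomials in $x$, and its component at $\mu$ is
$$
k^b/\langle\mathbf e_g\mid g\in\MM\text{ divides }\mu\rangle.
$$
By Lemma~\ref{L:count} (a), the component at $W$ is one-dimensional. Let $\omega$ be a generator, which has degree $-1$. The class of $W\mathbf e'_i$ is a nonzero multiple of $\omega$ for every $i\in\Sigma$. By the same lemma, $\omega$ is annihilated by $x_1,\dots,x_{2m}$.

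Let $q\in\QQ_i$, and put $q^*=w_1\cdots w_i/q$. For $q'\in\QQ_i$, the monomial $q^*q'w_{i+1}\cdots w_m$ equals $W$ if $q'=q$. Otherwise it is divisible by $b$ elements of $\MM$, by Lemma~\ref{L:count} (a), and it annihilates $Q$. Hence, in $Q$,
$$
0=q^*f_i\,\mathbf e'_i=z_qW\mathbf e'_i.
$$
Thus $z_q\omega=0$, and $\omega$ is a socle element.

\medskip

(A3) Let $P$ be a point at which at most two of $x_1,\dots,x_{2m}$ vanish. The excluded set has codimension $3$. The number of monomials of type (i) which are nonzero at $P$ is smallest when both variables of one pair $x_{2j-1},x_{2j}$ vanish. So it is at least
$$
16\binom{m-1}{2}\ge b,
$$
since $m\ge3$. Let $\mathcal B$ be a set of $b$ such monomials. The corresponding columns of $\psi(P)$ are a basis of $k^b$, so $\psi(P)$ is surjective.

Let $\lambda$ be the least common multiple of $\mathcal B$. Then $\lambda(P)\ne0$, and $\deg\lambda\le8m$ since $\lambda\mid W^2$. For any other column $h\,\mathbf e$ of $\psi$, write $\mathbf e=\sum_{g\in\mathcal B}\kappa_g\mathbf e_g$ with $\kappa_g\in k$. Then
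$$
\lambda\cdot(h\,\mathbf e)=\sum_{g\in\mathcal B}\kappa_g\,h\,\frac{\lambda}{g}\cdot(g\,\mathbf e_g)
$$
is an element of $\ker\psi$ of degree $\deg\lambda+\deg h-(4m+1)\le8m$. We multiply it by a power of a linear form which is nonzero at $P$, to reach degree $8m$. The values at $P$ of these elements are a basis of $\ker\psi(P)$.

Finally,
\begin{equation}\label{EQ:rho}
\rho=|\MM|+|\Sigma|-b=6m^2-2m-1+|\Sigma|,
\end{equation}
so that $\rho\ge2$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:log}]
We apply Proposition~\ref{P:variety} to $\psi$. Every twist in $F_0$ equals $4m+1$, and every twist in $F_1$ is at most $4m+1$. By equation~\eqref{EQ:rho}, we have $\rho\le6m^2-m$. Hence
$$
\gamma\le\rho(4m+1)+8m(\rho-2)\le(6m^2-m)(12m+1)<72m^3\le72(\log_2N)^3. \qedhere
$$
\end{proof}

Combining Theorems~\ref{T:upper} and~\ref{T:log}, we obtain the following answer to Question~\ref{Q:main}.

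\begin{cor}\label{C:growth}
For every $N\ge8$,
$$
\frac12\log_2\log_2N-2\ \le\ \liminf_{s\to\infty}\frac{s^2-D(N,s)}{s}\ \le\ \limsup_{s\to\infty}\frac{s^2-D(N,s)}{s}\ <\ 72(\log_2N)^3.
$$
\end{cor}

We have not tried to make the constants $63$ and $72$ as small as possible. We close with the questions which our results leave open.

\begin{ques}
What is the exact order of growth in Corollary~\ref{C:growth}, and what is the least $N$ for which Conjecture~\ref{C:Mez} fails? In view of Remark~\ref{R:CM}, does inequality~\eqref{EQ:Mez} hold when $X$ is locally Cohen--Macaulay?
\end{ques}

\end{document}
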